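\documentclass[12pt]{amsart}

\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gC}{\mathcal S}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\pagestyle{plain}

\title{On the transfer and the Bousfield--Kan spectral sequence of a Kac-Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime at which the classifying spaces of the compact Levi factors of a Kac-Moody group have torsion-free cohomology. Kitchloo proved that the $q$-local Bousfield--Kan spectral sequence for the classifying space of the group can support a differential $d_k$ only if $k \equiv 1$ modulo $2(q-1)$. We give a short proof using only compact Lie groups and classical obstruction theory. Unstable Adams operations are replaced by a power map on the normalizer of the maximal torus, together with a transfer of chains that exists for reasons of dimension.
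\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
The classifying space of a Kac-Moody group $K$ is assembled, by a finite homotopy colimit, from the classifying spaces of its compact Levi factors $K_J$ \cite{Ki,BrK}. Its cohomology is therefore computed by a Bousfield--Kan spectral sequence. In \cite{Ki3}, Kitchloo showed that the differentials of this spectral sequence are very sparse, and deduced that it collapses at almost every prime.

\medskip
\noindent
His proof compares the eigenvalues of an operator on the source and the target of a differential. The difficulty lies in producing the operator. It is induced by unstable Adams operations on the spaces $BK_J$, and these have to be strictly compatible as $J$ varies. Such operations were built by Foley \cite{F} after completion, and by Kitchloo \cite{Ki3} locally and globally. The most recent construction, in the appendix to \cite{Ki4}, corrects an error in \cite[Section 3]{Ki3}. All of these rest on the comparison of Friedlander and Mislin \cite{FM} between reductive groups over $\mathbb C$ and over $\overline{\mathbb F}_p$, and hence on \'etale homotopy theory. The local and global versions also need functorial arithmetic fracture squares.

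\medskip
\noindent
Our starting point is that a map of chain complexes is enough to act on the spectral sequence. On the normalizer $N_J$ of the maximal torus of $K_J$, an Adams operation of odd degree is an explicit group homomorphism. To carry it over to the chains on $BK_J$ we need a transfer for $BN_J \to BK_J$ that is natural in $J$. We build one by induction on $J$, and find that every obstruction group is zero. No algebraic geometry, completion or fracture square is involved.

\medskip
\noindent
Several of the ideas are borrowed. Using the transfer to the normalizer in place of methods from characteristic $p$ is the strategy of Becker and Gottlieb's proof of the Adams conjecture \cite{BG}. A stable transfer for Kac-Moody groups is due to Kitchloo \cite[Section 11]{Ki2}. Theorem \ref{T2} below is a chain-level counterpart of that result, and we prove it without using his. The power map on $N_J$ comes from the work of Tits \cite{T}, and is one ingredient of the constructions in \cite{Ki3,Ki4}. The description of the adjoint sphere as a homotopy colimit is that of Castellana and Kitchloo \cite{CK}, and the closing comparison of eigenvalues is that of \cite{Ki3}. What we add is the construction of the transfer by a dimension count, and the observation that it makes the unstable operations unnecessary.

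\medskip
\noindent
Section \ref{back} fixes notation and states the results. The power map is defined in Section \ref{power} and the transfer in Section \ref{transfer}. In Section \ref{BKSS} the two are combined to prove Kitchloo's theorem.

\section{Background and Statement of results} \label{back}

\noindent
Let $A$ be a generalized Cartan matrix on a finite index set $I$. Write $K$ for the unitary form of the associated Kac-Moody group, $T$ for its maximal torus, and $K_J$ for the unitary Levi factor belonging to $J \subseteq I$ \cite{Ku}. Let $\gC$ be the poset of those $J$ for which $K_J$ is compact. It is closed under passage to subsets, and we write $J<L$ for a proper inclusion.

\medskip
\noindent
For $L \in \gC$, the group $K_L$ is a compact connected Lie group with maximal torus $T = K_\varnothing$, simple roots $\alpha_i$ and Chevalley generators $e_i, f_i$, where $i \in L$. For $J \leq L$, the group $K_J$ is the connected subgroup of $K_L$ that contains $T$ and whose roots are those in the span of $\{\alpha_i\}_{i \in J}$. We denote the normalizer of $T$ in $K_J$ by $N_J$.

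\medskip
\noindent
We work with compactly generated spaces and fix a functorial universal bundle $EG \to BG$. For $J \in \gC$ consider the singular complexes
\[ X_J = \Sing(BK_J), \quad \quad Y_J = \Sing(EK_J/N_J). \]
The projection $\pi_J : Y_J \to X_J$ comes from a fiber bundle with fiber $K_J/N_J$, and $\pi_\varnothing$ is the identity. The natural map $BN_J \to EK_J/N_J$ is a weak equivalence. For a simplicial set $X$, let $\Z[X]$ be the free simplicial abelian group on $X$, and $C_\ast(X)$ the associated unnormalized chain complex. Throughout, ``natural in $J$'' means strictly natural on $\gC$.

\medskip
\noindent
Let $M$ be an abelian group, and let $C$ be a functor from $\gC$ to non-negatively graded complexes of free abelian groups. Filtering the double complex
\[ \prod_{J_0 < \cdots < J_i} \Hom(C_j(J_0), M) \]
by $i$ gives a spectral sequence $E_k(C;M)$, in which $d_k$ has bidegree $(k,1-k)$. It is contravariant in $C$ and covariant in $M$, and objectwise quasi-isomorphisms induce isomorphisms from $E_1$ onwards. The functor $J \mapsto C_\ast(X_J)$ yields the Bousfield--Kan spectral sequence \cite[Ch.~XII]{BK}:
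\begin{equation} \label{ss}
E_1^{i,j} = \prod_{J_0 < \cdots < J_i} H^j(BK_{J_0};M), \quad \quad E_2^{i,j} = {\lim}^i H^j(BK_J;M).
\end{equation}
It converges to $H^{i+j}(BK;M)$, because $BK \simeq \hocolim_{J \in \gC} BK_J$ \cite{Ki,BrK}. The result to be proved is the main theorem of \cite{Ki3}:

\begin{thm}[Kitchloo] \label{T1}
Suppose that $q$ is a prime and that, for every $J \in \gC$, there is no $q$-torsion in $H^\ast(BK_J;\Z)$. Let $M$ be any $\Z_{(q)}$-module. Then in the spectral sequence \eqref{ss} one has $d_k = 0$ for all even $k$, and $d_{2r-1} = 0$ whenever $q-1$ does not divide $r-1$. In particular, $d_k = 0$ for $2 \leq k < 2q-1$.
\end{thm}

\noindent
We shall deduce it from the following transfer, which requires no assumption on torsion:

\begin{thm} \label{T2}
There is a diagram of simplicial sets $Z_J$, $J \in \gC$, together with weak equivalences $\epsilon_J : Z_J \to X_J$ and chain maps $\tau_J : C_\ast(Z_J) \to C_\ast(Y_J)$, both natural in $J$, such that $(\pi_J)_\ast \circ \tau_J = (\epsilon_J)_\ast$.
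\end{thm}

\section{The Adams operations on the normalizer} \label{power}

\begin{claim} \label{psi}
For each odd integer $a>0$ there are continuous homomorphisms $\psi_J : N_J \to N_J$, natural in $J$, whose restriction to $T$ is $t \mapsto t^a$.
\end{claim}

\begin{proof}
Following Tits \cite{T}, let $\widetilde W_J \subseteq N_J$ be generated by the elements $n_i = \exp(\frac{\pi}{2}(e_i - f_i))$, $i \in J$. These lift the simple reflections, so $N_J = T \cdot \widetilde W_J$. The Chevalley involution ($e_i \mapsto -f_i$, $f_i \mapsto -e_i$, and $-1$ on the Cartan subalgebra) gives an automorphism of $K_J$ that inverts $T$ and fixes each $n_i$. So every $u \in T \cap \widetilde W_J$ satisfies $u = u^{-1}$, and hence $u^a = u$. It follows that the formula
\[ \psi_J(tw) = t^a w, \quad \quad t \in T, \; w \in \widetilde W_J, \]
is well defined. It is a homomorphism because $t \mapsto t^a$ commutes with conjugation by $w$, and it is continuous because it is so on the open subgroup $T$. It is natural because the elements $n_i$ do not depend on $J$.
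\end{proof}

\section{The transfer} \label{transfer}

\noindent
For $L \in \gC$ define
\[ Z_L = \hocolim_{J \leq L} X_J, \quad \quad \partial Z_L = \hocolim_{J < L} X_J. \]
Explicitly, an $n$-simplex of $Z_L$ is a chain $J_0 \leq \cdots \leq J_n$ of subsets of $L$ together with an $n$-simplex of $X_{J_0}$. Thus $\partial Z_L$ is the union of the $Z_J$ with $J<L$, and $Z_J \cap Z_{J'} = Z_{J \cap J'}$. Since $L$ is terminal among its subsets, the natural projection $\epsilon_L : Z_L \to X_L$ is a weak equivalence. The obstructions to the transfer will lie in the following groups:

\begin{claim} \label{vanish}
If $L \in \gC$ is nonempty, then for every $n \geq 1$,
\[ H^{n+1}\big(Z_L, \partial Z_L; \, H_n(K_L/N_L;\Z)\big) = 0. \]
\end{claim}

\begin{proof}
Put $m = \dim K_L/T = \dim K_L/N_L$. The semisimple part $\mathfrak s$ of the Lie algebra of $K_L$ has dimension $m + |L|$. Let $S$ be the sphere of rays in $\mathfrak s$, with the adjoint action of $K_L$. We first show, as in \cite{CK}, that $S = \hocolim_{J<L} K_L/K_J$.

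Let $\{\xi_i\}_{i \in L}$ be the basis of $\mathfrak s \cap \mathrm{Lie}(T)$ dual to the simple roots, regarded as real linear forms. The rays in the closed Weyl chamber $\sum \R_{\geq 0}\, \xi_i$ form a simplex. Its barycentric subdivision is the nerve of the poset $\{ J < L \}$, the vertex $J$ being the ray through $\xi_J = \sum_{i \in L \setminus J} \xi_i$. We use two classical facts \cite[Ch.~IV, V]{BtD}: each adjoint orbit meets the closed chamber exactly once, and the stabilizer of $\xi \in \mathrm{Lie}(T)$ is the connected subgroup containing $T$ whose roots are those that vanish on $\xi$. Suppose that $\xi = \sum_\nu t_\nu \xi_{J_\nu}$, where $J_0 < \cdots < J_s < L$ and all $t_\nu > 0$. Then $\alpha_i(\xi)$ is zero for $i \in J_0$ and positive for the other $i \in L$, so the stabilizer of $\xi$ is $K_{J_0}$. Consequently
\[ \hocolim_{J<L} K_L/K_J \longrightarrow S, \quad \quad (gK_{J_0}; t_0, \ldots, t_s) \longmapsto \R_{>0} \cdot \Ad(g) \sum_\nu t_\nu \xi_{J_\nu} \]
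is an equivariant continuous bijection. Its source is compact, so it is a homeomorphism.

Now apply $EK_L \times_{K_L} -$ and use the natural weak equivalences $BK_J \to EK_L/K_J$. We find that $\partial Z_L \to Z_L$ is weakly equivalent to the sphere bundle of the vector bundle $EK_L \times_{K_L} \mathfrak s$ over the simply connected space $BK_L$. By the Thom isomorphism, $H^{n+1}(Z_L, \partial Z_L)$ vanishes with any coefficients when $n+1 < m + |L|$.

There remains the range $n \geq m + |L| - 1$, and here the coefficient group is zero. Indeed, if $|L| \geq 2$, then $n$ exceeds the dimension of the manifold $K_L/N_L$. If $|L| = 1$, then $K_L/N_L = \R P^2$ and $n \geq 2$.
\end{proof}

\medskip
\noindent
{\bf The proof of theorem \ref{T2}}

\medskip
\noindent
We linearize the fibers of $\pi_J$, in the manner of \cite[Ch.~I]{BK}. Let $P_J \subseteq \Z[Y_J]$ be the simplicial subset consisting of the sums $\sum c_\nu y_\nu$ in which $\sum c_\nu = 1$ and all the $y_\nu$ lie over one simplex $x$ of $X_J$. The homomorphism $\Z[\pi_J]$ sends such a sum to $x$. So it restricts to a map $P_J \to X_J$, which is natural in $J$.

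\medskip
\noindent
A fiber bundle over a topological simplex is trivial. Hence the pullback of $Y_J$ along any simplex $\Delta[n] \to X_J$ is isomorphic over $\Delta[n]$ to $\Delta[n] \times \Sing(K_J/N_J)$. The pullback of $P_J$ is then $\Delta[n] \times \Phi_J$, where $\Phi_J \subseteq \Z[\Sing(K_J/N_J)]$ consists of the sums of total coefficient one. Subtracting a base point identifies $\Phi_J$ with the simplicial abelian group of sums of total coefficient zero. The homotopy groups of a simplicial abelian group are the homology groups of its chain complex. So $\Phi_J$ is a connected, simple Kan complex with
\[ \pi_n(\Phi_J) = H_n(K_J/N_J;\Z), \quad \quad n \geq 1. \]
Since a horn can be filled after pulling back to a simplex, $P_J \to X_J$ is a Kan fibration with fiber $\Phi_J$.

\medskip
\noindent
We now construct natural lifts $s_J : Z_J \to P_J$ of the maps $\epsilon_J$, by induction on $|J|$. Since $P_\varnothing = X_\varnothing$, we take $s_\varnothing = \epsilon_\varnothing$. Let $L$ be nonempty, and assume that compatible lifts $s_J$ are given for $J < L$. The composites $Z_J \to P_J \to P_L$ agree on the intersections $Z_{J \cap J'}$, so they combine to give the top arrow of a commutative square
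\[
\xymatrix{
\partial Z_L \ar[d] \ar[r] & P_L \ar[d] \\
Z_L \ar[r]_{\epsilon_L} \ar@{-->}[ur]^{s_L} & X_L.}
\]
Recall the basic theorem of obstruction theory \cite[Ch.~VI]{W}: for a fibration with simply connected base and connected, simple fiber $\Phi$, a lift given on a subcomplex $Z' \subseteq Z$ extends to $Z$ provided that $H^{n+1}(Z,Z';\pi_n \Phi) = 0$ for all $n \geq 1$. In our square these groups vanish by claim \ref{vanish}. So $s_L$ exists, and the upper triangle says that it is compatible with every $s_J$, $J<L$. This completes the induction.

\medskip
\noindent
Finally, extend $s_J : Z_J \to P_J \subseteq \Z[Y_J]$ linearly to a simplicial homomorphism $\Z[Z_J] \to \Z[Y_J]$, and let $\tau_J$ be the associated chain map. It is natural in $J$, and $(\pi_J)_\ast \circ \tau_J = (\epsilon_J)_\ast$ because $s_J$ lifts $\epsilon_J$. \qed

\section{The Bousfield--Kan spectral sequence} \label{BKSS}

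\noindent
Fix an odd integer $a>0$ and an abelian group $M$. Write $E_k(X)$, $E_k(Y)$ and $E_k(Z)$, $k \geq 1$, for the spectral sequences of the chains on our three diagrams. The first of these is \eqref{ss}. The second is isomorphic to the spectral sequence of the diagram $BN_J$, so claim \ref{psi} provides an endomorphism $\psi^\ast$ of it. Using theorem \ref{T2}, define an endomorphism $\Psi$ of \eqref{ss} as the composite
\[ E_k(X) \xrightarrow{\ \pi^\ast \ } E_k(Y) \xrightarrow{\ \psi^\ast \ } E_k(Y) \xrightarrow{\ \tau^\ast \ } E_k(Z) \xrightarrow{\ (\epsilon^\ast)^{-1} \ } E_k(X). \]

\begin{claim} \label{weight}
Under the hypotheses of theorem \ref{T1}, the odd rows of \eqref{ss} are zero, and $\Psi$ is multiplication by $a^j$ on $E_k^{i,2j}$ for all $k \geq 1$.
\end{claim}

\begin{proof}
Each page is a subquotient of the first, so we may take $k=1$. There $\Psi$ acts on each factor $H^\ast(BK_J;M)$ by the map $\Psi_J = (\epsilon_J^\ast)^{-1} \tau_J^\ast \psi_J^\ast \pi_J^\ast$, which is natural in both $J$ and $M$. For $J = \varnothing$ the map $\pi_J$ is the identity and $\tau_J = (\epsilon_J)_\ast$. So $\Psi_\varnothing$ is induced by the $a$-th power map of $T$, and is multiplication by $a^j$ on $H^{2j}(BT;\Q)$.

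Consider the maps
\[ H^\ast(BK_J;\Z_{(q)}) \longrightarrow H^\ast(BK_J;\Q) \longrightarrow H^\ast(BT;\Q). \]
The first is injective by the hypothesis on torsion. The second is injective for every compact connected Lie group \cite{Bo}. By naturality the claim follows for $M = \Z_{(q)}$.

For a general $\Z_{(q)}$-module $M$, the universal coefficient theorem gives $H^\ast(BK_J;M) = H^\ast(BK_J;\Z_{(q)}) \otimes M$, since $BK_J$ has finite type and no $q$-torsion. This group is generated by the images of $H^\ast(BK_J;\Z_{(q)})$ under the coefficient homomorphisms $\Z_{(q)} \to M$. Naturality in $M$ finishes the proof.
\end{proof}

\medskip
\noindent
{\bf The proof of theorem \ref{T1}}

\medskip
\noindent
From here we argue as in \cite{Ki3}. For even $k$ the differential $d_k$ joins rows of opposite parity, so it is zero by claim \ref{weight}.

\medskip
\noindent
Suppose that $q-1$ does not divide $r-1$. Then $q$ is odd. Choose a positive integer $a$ that is a primitive root modulo $q$. Adding $q$ if necessary, we may assume that $a$ is odd. The differential $d_{2r-1}$ maps row $2j$ to row $2(j-r+1)$, so only $j \geq r-1$ need be considered. It commutes with $\Psi$, and so claim \ref{weight} gives
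\[ a^{j-r+1}\,(a^{r-1} - 1)\, d_{2r-1}(x) = 0, \quad \quad x \in E_{2r-1}^{i,2j}. \]
Neither $a$ nor $a^{r-1}-1$ is divisible by $q$, and every term of the spectral sequence is a $\Z_{(q)}$-module. Hence $d_{2r-1} = 0$.

\medskip
\noindent
The least $r \geq 2$ for which $q-1$ divides $r-1$ is $r = q$, which gives the last assertion of the theorem. \qed

\begin{remark}
The operator $\Psi$ is built from chain maps only. We do not recover the self-maps of the spaces $BK_J$ and $BK$ constructed in \cite{F,Ki3,Ki4}, whose existence is a deeper fact than theorem \ref{T1} requires.
\end{remark}

\end{document}
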